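\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DL}{\mathcal{DL}}
\newcommand{\BDL}{\mathcal{BDL}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\DML}{\mathcal{DML}}
\newcommand{\DMA}{\mathcal{DMA}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\KA}{\mathcal{KA}}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\eq}{\approx}
\newcommand{\imp}{\Rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Admissibility without Dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short elementary proof is given of the axiomatizations, due to Cabrer and Metcalfe, of the admissible clauses and quasi-identities of (bounded) distributive lattices, Stone algebras, De~Morgan algebras and lattices, and Kleene algebras and lattices. Natural dualities are replaced by two observations: in four of these varieties a single lattice term embeds the square of the free algebra into the free algebra, and every finite De~Morgan lattice retracts onto a Boolean interval.
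\end{abstract}

\maketitle

\section{Introduction}

A rule is admissible in a logical system when the theorems of the system are closed under it. The notion goes back to Lorenzen~\cite{Lor55}, and a basic problem is to find a basis: a manageable set of admissible rules from which all the others follow. Bases are known, for example, for intuitionistic logic~\cite{Iem01} and a range of modal logics~\cite{Jer05}; see~\cite{Ryb97} for the general theory. For a variety of algebras, the problem is to axiomatize the quasi-identities or, if several conclusions are allowed, the clauses that hold in the free algebra $\F$ of countably infinite rank.

Metcalfe and R\"othlisberger~\cite{MR12} found bases for the admissible quasi-identities of De~Morgan lattices, Kleene lattices, and Kleene algebras, using Pynko's classification of the quasivarieties of De~Morgan lattices~\cite{Pyn99}. Cabrer and Metcalfe~\cite{CM15} then gave bases for both clauses and quasi-identities in these three varieties, and also in De~Morgan algebras, Stone algebras, and distributive lattices with and without bounds. Theirs appears to be the only previous proof of the whole list. It uses four strong natural dualities, translates the clauses into conditions on dual spaces, and constructs surjections onto the spaces meeting these conditions. The surjections come from the description of finite projective distributive lattices, a majority count in the De~Morgan case, and coverings by binary trees in the Kleene case. Later work includes algorithms based on dualities~\cite{CFMP} and a general study of structural and universal completeness~\cite{AU}.

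The aim of this paper is to prove all the basis theorems of~\cite{CM15} directly. The only structure theory assumed is the classical fact that each of the varieties is generated as a quasivariety by a familiar algebra with at most four elements. No duality, description of projective algebras, or classification of quasivarieties is needed. There are two main steps. First, an ``if--then--else'' term embeds $\F\times\F$ into $\F$ for Stone algebras and the three varieties without constants (Lemma~\ref{l:product}). This reduces their clauses to quasi-identities, and the clauses of the other three varieties are obtained by adjoining bounds. Second, if $c$ is maximal subject to $c\le\neg c$ in a finite De~Morgan lattice, then $[c,\neg c]$ is a Boolean retract (Lemma~\ref{l:boolean}). This supplies the homomorphisms onto the two-element algebra needed in every De~Morgan and Kleene case.

Several ingredients come from earlier work. The reduction to finite algebras and the device of adjoining bounds are used in~\cite{CM15}, and Lemma~\ref{l:dmaisp} is an algebraic counterpart of the covering of a dual space by intervals given there. The quasivarieties generated by the small lattices $\alg{D}\times\alg{B}$ and $\alg{C}$ below are described in~\cite{Pyn99}, and these lattices serve as tests for admissibility in~\cite{MR12,MR13}. On the three-element Kleene lattice, our term is McCarthy's conditional~\cite{McC63}, and the verification of the Kleene rule uses the regularity of Kleene's truth tables~\cite{Kle52}. Everything needed from these sources is proved below.

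Section~\ref{s:prelim} fixes notation. Section~\ref{s:adm} lists the bases and proves three general lemmas. These are applied to distributive lattices and Stone algebras in Section~\ref{s:dl}, to De~Morgan algebras and lattices in Section~\ref{s:dm}, and to Kleene algebras and lattices in Section~\ref{s:kl}.

\section{Preliminaries}\label{s:prelim}

We follow~\cite{BS81} for universal algebra. In particular, $\alg{A}\in\ISP(\alg{M})$ means that the homomorphisms $\alg{A}\to\alg{M}$ separate the elements of $A$. This holds vacuously for trivial $\alg{A}$. For finite non-trivial $\alg{A}$, it means that $\alg{A}$ embeds into $\alg{M}^m$ for some finite $m\ge1$.

\subsection{The Varieties}

Let $\DL$ and $\BDL$ be the varieties of distributive lattices and bounded distributive lattices, the latter with constants $\bot,\top$. The variety $\ST$ of \emph{Stone algebras} consists of bounded distributive lattices with a pseudocomplement ${}^*$ satisfying $x^*\vee x^{**}\eq\top$. The variety $\DML$ of \emph{De~Morgan lattices} consists of distributive lattices with an order-reversing involution $\neg$. Its subvariety $\KL$ of \emph{Kleene lattices} is defined by $x\wedge\neg x\le y\vee\neg y$. Adding constants for the bounds gives the varieties $\DMA$ of \emph{De~Morgan algebras} and $\KA$ of \emph{Kleene algebras}.

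We need the following algebras, and use the same letters for their reducts without constants.
\begin{itemize}
\item $\alg{2}$ is the bounded lattice $0<1$.
\item $\alg{S}$ is the Stone algebra $0<a<1$, where $0^*=1$ and $a^*=1^*=0$.
\item $\alg{D}$ is the De~Morgan algebra on $\{0,a,b,1\}$, where $a\wedge b=0$, $a\vee b=1$, and $\neg$ exchanges $0$ and $1$ and fixes $a$ and $b$.
\item $\alg{K}$ and $\alg{B}$ are the subalgebras $\{0,a,1\}$ and $\{0,1\}$ of $\alg{D}$.
\end{itemize}
It is classical (see~\cite{BD74,Kal58}) that $\V=\ISP(\alg{M})$, where $\alg{M}$ is $\alg{2}$ for $\V\in\{\DL,\BDL\}$, $\alg{S}$ for $\V=\ST$, $\alg{D}$ for $\V\in\{\DML,\DMA\}$, and $\alg{K}$ for $\V\in\{\KL,\KA\}$. In particular, these varieties are locally finite. Throughout, $\V$ is one of them and $\alg{M}$ is its generator.

\subsection{Free Algebras}

We take the free algebra $\F=\F_\V$ to be the algebra of term functions of $\alg{M}$ in the variables $x_1,x_2,\ldots$, with pointwise operations. A \emph{valuation} is a homomorphism $v\colon\F\to\alg{M}$; its values on the variables may be chosen arbitrarily. Valuations separate the elements of $\F$. Hence a map $\varphi\colon\alg{A}\to\F$ is a homomorphism as soon as $v\circ\varphi$ is a homomorphism for every valuation $v$.

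\section{Admissibility}\label{s:adm}

\subsection{Clauses and Bases}

A \emph{clause} $\Sigma\imp\Delta$ consists of two finite sets of identities. It holds in an algebra if each assignment satisfying all of $\Sigma$ satisfies some member of $\Delta$, and it is a \emph{quasi-identity} if $|\Delta|=1$. It is \emph{admissible} in $\V$ if each substitution making all of $\Sigma$ valid in $\V$ makes some member of $\Delta$ valid in $\V$. Substitutions describe assignments in $\F$, and an identity is valid in $\V$ exactly when its sides define the same element of $\F$. So the admissible clauses are those that hold in $\F$.

A set $\Lambda$ of clauses is a \emph{basis for the admissible clauses} of $\V$ if the members of $\V$ satisfying $\Lambda$ are exactly those satisfying all admissible clauses. That is, $\Lambda$ axiomatizes, relative to $\V$, the universal class generated by $\F$. A \emph{basis for the admissible quasi-identities} is defined in the same way, with quasi-identities in place of clauses.

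Consider the following clauses, numbered as in~\cite{CM15}, where $p\le q$ abbreviates $p\wedge q\eq p$:
\begin{align}
\top\eq\bot &\quad\imp\quad \emptyset \label{c1}\\
x\wedge y\eq\bot &\quad\imp\quad x\eq\bot,\ y\eq\bot \label{c2}\\
x\vee y\eq\top &\quad\imp\quad x\eq\top,\ y\eq\top \label{c3}\\
x\eq\neg x &\quad\imp\quad \emptyset \label{c4}\\
x\eq\neg x &\quad\imp\quad x\eq y \label{c5}\\
x\le\neg x,\ \neg(x\vee y)\le x\vee y,\ \neg y\vee z\eq\top &\quad\imp\quad z\eq\top \label{c6}\\
x\le\neg x,\ y\le\neg y,\ x\wedge y\eq\bot &\quad\imp\quad x\vee y\le\neg(x\vee y) \label{c7}\\
\neg x\le x,\ x\wedge\neg y\le\neg x\vee y &\quad\imp\quad \neg y\le y. \label{c8}
\end{align}
Note that \eqref{c2} and \eqref{c3} are equivalent in De~Morgan algebras. We will establish the following bases.
\[
\begin{array}{llll}
\text{Variety}\quad & \text{Clauses} & \text{Quasi-identities}\quad & \\ \hline
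\DL & \emptyset & \emptyset & \text{Theorem~\ref{t:dl}}\\
\BDL & \eqref{c1},\eqref{c2},\eqref{c3}\quad & \emptyset & \text{Theorem~\ref{t:dl}}\\
\ST & \eqref{c1} & \emptyset & \text{Theorem~\ref{t:dl}}\\
\DML & \eqref{c4} & \eqref{c5} & \text{Theorem~\ref{t:dm}}\\
\DMA & \eqref{c3},\eqref{c4} & \eqref{c6},\eqref{c7} & \text{Theorems~\ref{t:dm} and~\ref{t:dmaq}}\\
\KL & \eqref{c4},\eqref{c8} & \eqref{c8} & \text{Theorem~\ref{t:kl}}\\
\KA & \eqref{c1},\eqref{c3},\eqref{c8} & \eqref{c8} & \text{Theorem~\ref{t:kl}}
\end{array}
\]
Each entry is obtained from the next lemma, so the proofs also characterize the finite algebras that embed into $\F$ or into a power of $\F$.

\begin{lemma}\label{l:basis}
Let $\Lambda$ be a set of clauses that hold in $\F$.
\begin{itemize}
\item[{\rm (a)}] If each finite member of $\V$ satisfying $\Lambda$ embeds into $\F$, then $\Lambda$ is a basis for the admissible clauses of $\V$.
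\item[{\rm (b)}] If $\Lambda$ consists of quasi-identities and each finite member of $\V$ satisfying $\Lambda$ is in $\ISP(\F)$, then $\Lambda$ is a basis for the admissible quasi-identities of $\V$.
\end{itemize}
\end{lemma}
\begin{proof}
The members of $\Lambda$ are admissible. Conversely, suppose that $\alg{A}\in\V$ satisfies $\Lambda$. A clause that fails in $\alg{A}$ fails in a finitely generated subalgebra, which is finite and satisfies $\Lambda$. In case (a), the clause therefore fails in $\F$. In case (b), it fails in a power of $\F$, and so in $\F$ if it is a quasi-identity.
\end{proof}

\subsection{Products}

Define the lattice term
\[
[s,t;p,q]=(s\wedge t)\vee(s\wedge p)\vee(t\wedge q).
\]
For elements of $\alg{M}$, we have
\begin{equation}\tag{$*$}\label{switch}
[1,0;p,q]=p,\qquad [0,1;p,q]=q,\qquad [d,d;p,q]=d.
\end{equation}

\begin{lemma}\label{l:product}
Let $\V$ be $\DL$, $\ST$, $\DML$, or $\KL$. Then $\F\times\F$ embeds into $\F$. Hence every finite non-trivial algebra in $\ISP(\F)$ embeds into $\F$.
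\end{lemma}
\begin{proof}
Let $(s,t)$ be $(x_1,x_2)$ for $\DL$, $(x_1^*,x_1^{**})$ for $\ST$, and $(x_1,\neg x_1)$ for $\DML$ and $\KL$. Every valuation sends $(s,t)$ to $(1,0)$, to $(0,1)$, or to a pair $(d,d)$ such that $\{d\}$ is a subalgebra of $\alg{M}$. Let $\F'\cong\F$ be the subalgebra generated by $x_3,x_4,\ldots$, and define
\[
\varphi\colon\F'\times\F'\to\F,\qquad \varphi(p,q)=[s,t;p,q].
\]
By \eqref{switch}, each $v\circ\varphi$ is the map $(p,q)\mapsto v(p)$, the map $(p,q)\mapsto v(q)$, or a constant homomorphism. So $\varphi$ is a homomorphism. Either of the first two cases can be arranged by changing $v$ only at $x_1$ and $x_2$, which does not affect $v(p)$ or $v(q)$. So $\varphi(p,q)$ determines $p$ and $q$, and $\varphi$ is an embedding. By induction, $\F^m$ embeds into $\F$ for each $m\ge1$.
\end{proof}

\subsection{Bounds}

For an algebra $\alg{A}$ with constants $\bot,\top$, let $A^\circ=A\setminus\{\bot,\top\}$.

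\begin{lemma}\label{l:bounds}
Let $(\V,\W)$ be $(\BDL,\DL)$, $(\DMA,\DML)$, or $(\KA,\KL)$.
\begin{itemize}
\item[{\rm (a)}] $\F_\V$ satisfies \eqref{c1}--\eqref{c3}.
\item[{\rm (b)}] If $\alg{A}\in\V$ satisfies \eqref{c1}--\eqref{c3}, then $A^\circ$ is closed under the operations of $\W$. If, moreover, $A^\circ$ is empty or embeds into $\F_\W$, then $\alg{A}$ embeds into $\F_\V$.
\end{itemize}
\end{lemma}
\begin{proof}
The set of term functions $F_\W\cup\{\bot,\top\}$ contains the variables and is closed under the operations, so it equals $F_\V$. Also $\bot,\top\notin F_\W$: a term without constants has value $d$ when all its variables do, for $d\in\{0,1\}$ in the case of $\DL$ and for $d=a$ in the other cases. So $F_\V^\circ=F_\W$ is a sublattice, and (a) follows.

For (b), closure under $\wedge$ and $\vee$ follows from \eqref{c2} and \eqref{c3}, and closure under $\neg$, if present, is clear. Extend the given (possibly empty) embedding $A^\circ\to F_\W=F_\V^\circ$ by $\bot\mapsto\bot$ and $\top\mapsto\top$.
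\end{proof}

\section{Distributive Lattices and Stone Algebras}\label{s:dl}

In these varieties, the generating algebra is itself a subalgebra of the free algebra.

\begin{theorem}\label{t:dl}
The empty set is a basis for the admissible quasi-identities of $\DL$, $\BDL$, and $\ST$. Bases for their admissible clauses are $\emptyset$, $\{\eqref{c1},\eqref{c2},\eqref{c3}\}$, and $\{\eqref{c1}\}$, respectively.
\end{theorem}
\begin{proof}
The subalgebras $\{x_1\wedge x_2,x_1\}$ of $\F_\DL$, $\{\bot,\top\}$ of $\F_\BDL$, and $\{\bot,x_1\vee x_1^*,\top\}$ of $\F_\ST$ are copies of $\alg{M}$. So $\V=\ISP(\F)$, and Lemma~\ref{l:basis}(b) gives the first claim.

By Lemma~\ref{l:product}, each finite non-trivial distributive lattice or Stone algebra embeds into the corresponding free algebra. So does the trivial lattice, while the trivial Stone algebra is excluded by \eqref{c1}, which holds in $\F_\ST$. Lemma~\ref{l:bounds} now shows that $\F_\BDL$ satisfies \eqref{c1}--\eqref{c3} and that each finite bounded distributive lattice satisfying these clauses embeds into it. Apply Lemma~\ref{l:basis}(a).
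\end{proof}

In the terminology of~\cite{CM15}, all three varieties are structurally complete and $\DL$ is universally complete. Since trivial algebras satisfy every clause with $\Delta\ne\emptyset$ but not \eqref{c1}, $\ST$ is non-negative universally complete but not universally complete.

\section{De~Morgan Algebras and Lattices}\label{s:dm}

Sending all variables to $0$ maps a free De~Morgan or Kleene algebra or lattice into $\alg{B}$. These free algebras therefore satisfy \eqref{c4} and contain no copy of $\alg{D}$ or $\alg{K}$. To map into them, we pair a homomorphism into $\alg{D}$ or $\alg{K}$ with a homomorphism into $\alg{B}$.

\subsection{Boolean Homomorphisms}

A homomorphism of De~Morgan lattices into $\alg{B}$ is onto, and so preserves any bounds. The next lemma may thus be used with or without constants.

\begin{lemma}\label{l:boolean}
Every finite De~Morgan lattice $\alg{A}$ has an element $c\le\neg c$ with the following property: whenever $y\in A$ and $\neg c\nleq c\vee y$, there is a homomorphism $g\colon\alg{A}\to\alg{B}$ with $g(y)=0$.
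\end{lemma}
\begin{proof}
Each element $x\wedge\neg x$ lies below its negation. Choose $c$ maximal subject to $c\le\neg c$. The map
\[
r(x)=(x\vee c)\wedge\neg c=(x\wedge\neg c)\vee c
\]
is a lattice homomorphism onto $[c,\neg c]$, and the two expressions show that $r(\neg x)=\neg r(x)$. For $x\in[c,\neg c]$, we have $c\le x\wedge\neg x$. By maximality, $x\wedge\neg x=c$, and hence $x\vee\neg x=\neg c$. So $[c,\neg c]$ is a (possibly trivial) Boolean algebra with complement $\neg$. If $\neg c\nleq c\vee y$, then $r(y)$ is not its top element, and some homomorphism $[c,\neg c]\to\alg{B}$ sends $r(y)$ to $0$. Compose this with $r$.
\end{proof}

\subsection{Admissible Clauses}

The term used for products also gives the one further embedding that we need.

\begin{lemma}\label{l:db}
The De~Morgan lattice $\alg{D}\times\alg{B}$ embeds into $\F_\DML$.
\end{lemma}
\begin{proof}
Let $u=x_1\wedge\neg x_1$, $w=x_2\wedge\neg x_2$, and $s=u\vee w$. For $(d,i)\in D\times B$, put $\varphi(d,i)=[s,\neg s;p_d,q_i]$, where
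\[
(p_0,p_a,p_b,p_1)=(u\wedge w,\ u,\ w,\ u\vee w),\qquad (q_0,q_1)=(u,\neg u).
\]
Any valuation $v$ sends $u$ and $w$ into $\{0,a,b\}$. By \eqref{switch}, there are three cases.
\begin{itemize}
\item If $v(s)=1$, then $\{v(u),v(w)\}=\{a,b\}$. So $d\mapsto v(p_d)$ is an automorphism of $\alg{D}$, and $v(\varphi(d,i))=v(p_d)$.
\item If $v(s)=0$, then $v(u)=0$ and $v(\varphi(d,i))=v(q_i)=i$.
\item If $v(s)\in\{a,b\}$, then $v\circ\varphi$ is constantly $v(s)$.
\end{itemize}
In each case $v\circ\varphi$ is a homomorphism, so $\varphi$ is a homomorphism. The first two cases occur when $(x_1,x_2)$ is sent to $(a,b)$ and $(0,0)$, respectively, so $\varphi$ is one-to-one.
\end{proof}

\begin{lemma}\label{l:dmis}
A finite De~Morgan lattice satisfying \eqref{c4} embeds into $\F_\DML$. A finite De~Morgan algebra satisfying \eqref{c3} and \eqref{c4} embeds into $\F_\DMA$.
\end{lemma}
\begin{proof}
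Let $\alg{A}$ be a finite De~Morgan lattice satisfying \eqref{c4}. The element $c$ of Lemma~\ref{l:boolean} satisfies $\neg c\nleq c$, so taking $y=c$ gives a homomorphism $g\colon\alg{A}\to\alg{B}$. As $h$ ranges over the homomorphisms $\alg{A}\to\alg{D}$, the maps $(h,g)\colon\alg{A}\to\alg{D}\times\alg{B}$ separate the elements of $A$. By Lemmas~\ref{l:db} and~\ref{l:product}, the non-trivial algebra $\alg{A}$ embeds into $\F_\DML$.

A De~Morgan algebra $\alg{A}$ satisfying \eqref{c3} and \eqref{c4} also satisfies \eqref{c1} and \eqref{c2}, and $A^\circ$ inherits \eqref{c4}. So the second claim follows from the first by Lemma~\ref{l:bounds}(b).
\end{proof}

We have seen that $\F_\DML$ and $\F_\DMA$ satisfy \eqref{c4} and that $\F_\DMA$ satisfies \eqref{c3}. Also, a De~Morgan lattice satisfies \eqref{c5} exactly when it is trivial or satisfies \eqref{c4}. Lemmas~\ref{l:basis} and~\ref{l:dmis} therefore give:

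\begin{theorem}\label{t:dm}
Bases for the admissible clauses of $\DML$ and $\DMA$ are $\{\eqref{c4}\}$ and $\{\eqref{c3},\eqref{c4}\}$, respectively. A basis for the admissible quasi-identities of $\DML$ is $\{\eqref{c5}\}$.
\end{theorem}

\subsection{Admissible Quasi-identities}

For De~Morgan algebras, it remains to find enough quotients to which Lemma~\ref{l:dmis} applies.

\begin{lemma}\label{l:dmaisp}
Every finite De~Morgan algebra $\alg{A}$ satisfying \eqref{c6} and \eqref{c7} is in $\ISP(\F_\DMA)$.
\end{lemma}
\begin{proof}
Since $\alg{A}\in\ISP(\alg{D})$, it suffices by Lemma~\ref{l:dmis} to factor each homomorphism $h\colon\alg{A}\to\alg{D}$ through a finite De~Morgan algebra satisfying \eqref{c3} and \eqref{c4}.

Let $p$ and $q$ be the least elements of $A$ with $h(p)\ge a$ and $h(q)\ge b$, respectively. Suppose that $p\wedge q=\bot$. Then $h(p)=a$ and $h(q)=b$. Applying \eqref{c7} to $p\wedge\neg p$ and $q\wedge\neg q$, and then applying $h$, gives $1=a\vee b\le\neg(a\vee b)=0$, a contradiction. So there is an atom $e\le p\wedge q$. By distributivity,
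\[
I=\{x\in A\mid x\wedge e=\bot\}=\{x\in A\mid e\nleq x\}
\]
is a prime ideal. If $h(x)\ne0$, then $x\ge p$ or $x\ge q$, so $x\ge e$. Thus $h$ is $0$ on $I$.

Let $y$ be the greatest element of $I$, so that $\neg y\vee\neg e=\top$, and take $c$ from Lemma~\ref{l:boolean}. If $\neg c\le c\vee y$, then $\neg(c\vee y)\le\neg c\le c\vee y$, and \eqref{c6} with $x=c$ and $z=\neg e$ gives $e=\bot$, a contradiction. So there is a homomorphism $g\colon\alg{A}\to\alg{B}$ that is $0$ at $y$, and hence on $I$.

In particular, $x$ and $\neg x$ never both lie in $I$, and we may define $k\colon A\to K$ by
\[
k(x)=\begin{cases}0&\text{if }x\in I\\ 1&\text{if }\neg x\in I\\ a&\text{otherwise.}\end{cases}
\]
This map preserves $\neg$, and the preimages of $\{1\}$ and $\{a,1\}$ are prime filters, so it is a homomorphism. Now $h$ factors through the image of $(k,h,g)\colon\alg{A}\to\alg{K}\times\alg{D}\times\alg{B}$. The image satisfies \eqref{c4} because $\alg{B}$ does. It satisfies \eqref{c3} because $\alg{K}$ is a chain and $k(x)=1$ implies $h(x)=g(x)=1$.
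\end{proof}

\begin{theorem}\label{t:dmaq}
A basis for the admissible quasi-identities of $\DMA$ is $\{\eqref{c6},\eqref{c7}\}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:basis} and~\ref{l:dmaisp}, we need only check \eqref{c6} and \eqref{c7} in $\F_\DMA$, which satisfies \eqref{c2}--\eqref{c4}. Under the premises of \eqref{c6}, clause \eqref{c3} gives $z=\top$ or $y=\bot$, and the latter would force $x=\neg x$. Under the premises of \eqref{c7}, clause \eqref{c2} gives $x=\bot$ or $y=\bot$, and the conclusion reduces to one of the premises.
\end{proof}

\section{Kleene Algebras and Lattices}\label{s:kl}

Here the role of $\alg{D}\times\alg{B}$ is played by the subalgebra $\alg{C}$ of $\alg{K}\times\alg{B}$ formed by the chain
\[
(0,0)<(a,0)<(a,1)<(1,1).
\]

\begin{lemma}\label{l:kfree}
Both $\F_\KL$ and $\F_\KA$ contain a copy of $\alg{C}$ and satisfy \eqref{c8}.
\end{lemma}
\begin{proof}
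With $u=x_1\wedge\neg x_1$ and $w=x_2\wedge\neg x_2$, the copies are, respectively,
\[
u\wedge w<u<\neg u<\neg(u\wedge w)\qquad\text{and}\qquad \bot<u<\neg u<\top.
\]
Now let $p,q$ be elements of either free algebra with $\neg p\le p$ and $\neg q\nleq q$. Then $v(q)=0$ for some valuation $v$. Choose a homomorphism $g\colon\F\to\alg{B}$ such that $(v(x_i),g(x_i))\in C$ for all $i$. Then $(v,g)$ maps all of $\F$ into $\alg{C}$, so $g(q)=0$. Also $g(p)=1$, since $\neg p\le p$. Applying $g$ shows that $p\wedge\neg q\nleq\neg p\vee q$, which proves \eqref{c8}.
\end{proof}

\begin{lemma}\label{l:kisp}
Every finite Kleene lattice or algebra $\alg{A}$ satisfying \eqref{c8} is in $\ISP(\alg{C})$.
\end{lemma}
\begin{proof}
Given two distinct elements of $A$, let $h\colon\alg{A}\to\alg{K}$ be a homomorphism separating them. As $h$ is not constantly $a$ and preserves $\neg$, it takes the value $0$. Let $y$ be the greatest element with $h(y)=0$, noting that $\neg y\nleq y$, and take $c$ from Lemma~\ref{l:boolean}. If $\neg c\le c\vee y$, then \eqref{c8} with $x=\neg c$ gives $\neg y\le y$, a contradiction. So there is a homomorphism $g\colon\alg{A}\to\alg{B}$ with $g(y)=0$. Then $h(x)=0$ implies $g(x)=0$ and, by negation, $h(x)=1$ implies $g(x)=1$. Hence $(h,g)$ maps $\alg{A}$ into $\alg{C}$ and separates the given elements.
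\end{proof}

\begin{theorem}\label{t:kl}
A basis for the admissible quasi-identities of both $\KL$ and $\KA$ is $\{\eqref{c8}\}$. Bases for their admissible clauses are $\{\eqref{c4},\eqref{c8}\}$ and $\{\eqref{c1},\eqref{c3},\eqref{c8}\}$, respectively.
\end{theorem}
\begin{proof}
The listed clauses hold in the respective free algebras, by Lemmas~\ref{l:bounds}(a) and~\ref{l:kfree} and the opening remark of Section~\ref{s:dm}. We check the remaining hypotheses of Lemma~\ref{l:basis}.

By Lemmas~\ref{l:kfree} and~\ref{l:kisp}, a finite Kleene lattice or algebra satisfying \eqref{c8} is in $\ISP(\F)$. A finite Kleene lattice satisfying \eqref{c4} and \eqref{c8} is also non-trivial, so it embeds into $\F_\KL$ by Lemma~\ref{l:product}.

Finally, let $\alg{A}$ be a finite Kleene algebra satisfying \eqref{c1}, \eqref{c3}, and \eqref{c8}, and hence \eqref{c2}. It satisfies \eqref{c4}, for if $x=\neg x$, then \eqref{c8} with $y=\bot$ gives $\top\le\bot$. So $A^\circ$ is empty or a Kleene lattice satisfying \eqref{c4} and \eqref{c8}. By the previous paragraph and Lemma~\ref{l:bounds}(b), $\alg{A}$ embeds into $\F_\KA$.
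\end{proof}

\begin{thebibliography}{99}

\bibitem{AU} P.~Aglian\`o and S.~Ugolini, \emph{Structural and universal completeness in algebra and logic}, arXiv:2309.14151.

\bibitem{BD74} R.~Balbes and P.~Dwinger, \emph{Distributive Lattices}, University of Missouri Press, 1974.

\bibitem{BS81} S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.

\bibitem{CFMP} L.~M. Cabrer, B.~Freisberg, G.~Metcalfe, and H.~A. Priestley, \emph{Checking admissibility using natural dualities}, arXiv:1801.02046.

\bibitem{CM15} L.~M. Cabrer and G.~Metcalfe, \emph{Admissibility via natural dualities}, J. Pure Appl. Algebra \textbf{219} (2015), 4229--4253; arXiv:1501.06141.

\bibitem{Iem01} R.~Iemhoff, \emph{On the admissible rules of intuitionistic propositional logic}, J. Symbolic Logic \textbf{66} (2001), 281--294.

\bibitem{Jer05} E.~Je\v{r}\'abek, \emph{Admissible rules of modal logics}, J. Logic Comput. \textbf{15} (2005), 411--431.

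\bibitem{Kal58} J.~A. Kalman, \emph{Lattices with involution}, Trans. Amer. Math. Soc. \textbf{87} (1958), 485--491.

\bibitem{Kle52} S.~C. Kleene, \emph{Introduction to Metamathematics}, North-Holland, 1952.

\bibitem{Lor55} P.~Lorenzen, \emph{Einf\"uhrung in die operative Logik und Mathematik}, Springer, 1955.

\bibitem{McC63} J.~McCarthy, \emph{A basis for a mathematical theory of computation}, in: Computer Programming and Formal Systems, North-Holland, 1963, 33--70.

\bibitem{MR12} G.~Metcalfe and C.~R\"othlisberger, \emph{Admissibility in De Morgan algebras}, Soft Comput. \textbf{16} (2012), 1875--1882.

\bibitem{MR13} G.~Metcalfe and C.~R\"othlisberger, \emph{Admissibility in finitely generated quasivarieties}, Log. Methods Comput. Sci. \textbf{9}(2:09) (2013), 1--19.

\bibitem{Pyn99} A.~P. Pynko, \emph{Implicational classes of De Morgan lattices}, Discrete Math. \textbf{205} (1999), 171--181.

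\bibitem{Ryb97} V.~V. Rybakov, \emph{Admissibility of Logical Inference Rules}, Elsevier, 1997.

\end{thebibliography}

\end{document}
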